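# One interaction suffices for self-assembly of the Archimedean tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patchy discs can assemble into networks equivalent to the 8 semiregular Archimedean tilings if their patches bind only to chosen partners, and such chemical selectivity has been thought necessary. Here we prove that it is not. For each tiling we give hard discs whose patches are identical and all attract one another, and we show that every fully bonded arrangement of these discs, periodic or not, is equivalent to that tiling. Patch angles are chosen so that an incorrect bond leaves no room for its neighboring bonds to form. We also prove that grand-canonical Monte Carlo dynamics, started from an empty substrate, covers a fraction of the substrate arbitrarily close to 1 with domains of the desired network, in a time independent of substrate size.

---

A basic question in self-assembly is how many distinct interactions are needed to make a given structure. The Archimedean tilings [1] provide a test. Discs with sticky patches pointing along the edges of these tilings generally prefer other, denser structures [2]. Whitelam showed by simulation that all 8 networks assemble if only the two to four patch pairings present in the target are made attractive, and concluded that this selectivity is required [3]. Later design methods choose selective interactions systematically and seek to minimize their number [4–6]. We show here that for all 8 tilings the number can be reduced to one, the least possible, with no additional patches or particle species. We use excluded volume as a form of negative design [7], a strategy we shall call *steric design*.

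Some of these networks have been made without selectivity before. Identical patches give sections of the 3.3.3.4.4 and 3.3.4.3.4 tilings [3], and regular or distorted versions of the 3.6.3.6 (kagome) tiling [3,8,9]. Closest in spirit to the present work, Zhu and Wang used repulsive cores to select the kagome network in simulation [10]. For the three-coordinated tilings, however, disc designs have relied on distinguishable patches: selective ones for 4.8.8 [11], and ones of unequal strength for 3.12.12 [12]. Other routes use particles shaped like the tiles [13] or numerically optimized isotropic potentials [14]. These studies rest on simulation or experiment. Our results cover all 8 tilings and exclude every fully bonded competitor by proof.

To see the difficulty, number the patches of a disc $0,\dots,K-1$ counterclockwise, and let $\theta_i$ be the angle from patch $i$ to patch $i+1$ (mod $K$). A nonselective three-patch disc whose angles lie between $60^\circ$ and $180^\circ$ can always form a fully bonded honeycomb. The reason is that the equilateral hexagon with angles $\theta_0,\theta_1,\theta_2,\theta_0,\theta_1,\theta_2$ tiles the plane and has no diagonal shorter than its side. No tuning within this range can make 3.12.12, 4.8.8 or 4.6.12 the only fully bonded structure.

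Steric design leaves this range. Consider a disc with angles $60^\circ,80^\circ,220^\circ$. Its patch 1 can bind to any patch of a second disc. But unless it binds to patch 0, the discs needed to satisfy the adjacent patches of the pair would overlap. In a fully bonded state all patches 0 and 1 are therefore paired with each other, and patch 2 is left to bind to its own kind. These are the rules, 0:1 and 2:2, that Ref. [3] imposes chemically. The result is the 3.12.12 network, with 12-gons shaped like six-pointed stars. Table I gives designs for all 8 tilings.

**Table I.** Steric designs, with angles in degrees. All patches attract all others, so the last two columns are consequences of the design. Exponents denote repetition, and primes denote species B.

| tiling | angles $\theta_0,\theta_1,\dots$ | pairings | angles of the faces |
|---|---|---|---|
| 3.3.3.4.4 | 60, 60, 60, 90, 90 | 0:3, 1:1, 2:2, 4:4 | $60^3$; $90^4$ |
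| 3.3.4.3.4 | 60, 60, 90, 60, 90 | 0:4, 1:1, 2:3 | $60^3$; $90^4$ |
| 3.3.3.3.6 | 57, 57, 60, 66, 120 | 0:4, 1:1, 2:3 | $60^3$; $(57,57,66)$; $120^6$ |
| 3.6.3.6 | 60, 80, 60, 160 | 0:1, 2:3 | $60^3$; $(80,160)^3$ |
| 3.4.6.4 | 60, 80, 120, 100 | 0:1, 2:3 | $60^3$; $(80,100)^2$; $120^6$ |
| 4.8.8 | 90, 70, 200 | 0:1, 2:2 | $90^4$; $(70,200)^4$ |
| 3.12.12 | 60, 80, 220 | 0:1, 2:2 | $60^3$; $(80,220)^6$ |
| 4.6.12 | A: 101, 38, 221; B: 79, 79, 202 | 0:1′, 1:0′, 2:2′ | $(79,101)^2$; $(38,202)^3$; $(79,221)^6$ |

The model is the Kern–Frenkel model [15] used in Ref. [3], with selectivity removed. Discs are hard and have diameter 1. The 4.6.12 design uses two species, as in Ref. [3]; here A has diameter 2 and B has diameter 1. Two discs form a bond, of energy $-\epsilon\,k_{\rm B}T$, if their centers are at most 1.1 times the contact distance apart and the line of centers meets a patch on each. Patches are closed arcs of half-width $w=2^\circ$, except for 3.3.3.3.6, where $w=0.4^\circ$.

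We call a nonempty arrangement of discs in the plane *saturated* if every patch is bonded. Such states have the lowest possible energy per particle. A network is *equivalent* to a tiling if a homeomorphism of the plane carries its disc centers and bonds to the vertices and edges of the tiling.

**Theorem 1.** *For each design in Table I a saturated state exists, and every saturated state is equivalent to the corresponding tiling.*

The proof is given in Sections S1 and S2. It assumes nothing about periodicity, density or composition. It therefore excludes fully bonded polymorphs, disordered networks, finite clusters and demixed phases alike.

Uniqueness of the ground state does not by itself show that a structure assembles, so we also consider dynamics. Take an initially empty $L\times L$ substrate with periodic boundaries. Insertions, of random species and orientation, are attempted at rate 1 per unit area, and each disc attempts to leave at rate 1. Attempts are accepted by the Metropolis rule at chemical potential $\mu\,k_{\rm B}T$. Any further moves that obey detailed balance, such as single-particle or cluster moves, may be added at bounded rates. We write $\lambda=e^{\mu+K\epsilon/2}$.

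Call a disc *$n$-perfect* if the network within $n$ bonds of it is isomorphic to the corresponding neighborhood of a vertex of the tiling. Call a point *$n$-ordered* if there is a disc center within distance 10 of it and all such discs are $n$-perfect. Let $\phi_n$ be the fraction of the substrate that is $n$-ordered.

**Theorem 2.** *For each design there is a $\lambda_0$ with the following property. Fix $\lambda>\lambda_0$, $n\ge1$ and $\delta>0$. For every sufficiently large $\epsilon$ there are $T$ and $L_0$ such that*

$$\frac1t\int_0^t \mathbb E\,\phi_n(t')\,dt'\ \ge\ 1-\delta\qquad\text{for all } t\ge T \text{ and } L\ge L_0 .$$

The proof is given in Section S3. The time $T$ does not depend on $L$, so the result does not rely on waiting for a finite box to equilibrate. Letting $t\to\infty$ gives the same coverage in equilibrium.

Removing selectivity has costs. Our patches are narrower than the $10^\circ$ openings of Ref. [3]. In six designs the disc centers outline irregular polygons, although in the ideal network a marker fixed in the frame of each disc traces the exactly regular tiling (Section S2). Theorem 2 establishes order over any prescribed finite distance, but not infinite-range order. Its proof gives no practical estimate of $\epsilon$ or $T$, and we have done no simulations. Incorrect bonds can form and must later break, so selective particles may well assemble faster.

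We have shown that geometry and a single attraction are enough to assemble every Archimedean network. This is consistent with the failures seen in Refs. [2,3], whose nonselective discs had the angles of the regular tilings. The freedom to deform a target without changing its connectivity can thus do the work of chemical recognition. This may be useful for molecules and colloids whose binding sites are easier to position than to make distinct.

## References

1. B. Grünbaum and G. C. Shephard, Math. Mag. **50**, 227 (1977).
2. M. Antlanger, G. Doppelbauer, and G. Kahl, J. Phys.: Condens. Matter **23**, 404206 (2011).
3. S. Whitelam, Phys. Rev. Lett. **117**, 228003 (2016); arXiv:1606.00493.
4. D. F. Tracey, E. G. Noya, and J. P. K. Doye, J. Chem. Phys. **151**, 224506 (2019).
5. F. Romano, J. Russo, L. Kroc, and P. Šulc, Phys. Rev. Lett. **125**, 118003 (2020).
6. P. Agrawal, J. Bohlin, and A. A. Louis, arXiv:2611.05301.
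7. J. P. K. Doye, A. A. Louis, and M. Vendruscolo, Phys. Biol. **1**, P9 (2004).
8. Q. Chen, S. C. Bae, and S. Granick, Nature **469**, 381 (2011).
9. S. Whitelam, I. Tamblyn, J. P. Garrahan, and P. H. Beton, Phys. Rev. Lett. **114**, 115702 (2015).
10. R. Zhu and Y. Wang, arXiv:2612.18520.
11. Z. Preisler, B. Saccà, and S. Whitelam, Soft Matter **13**, 8894 (2017).
12. S. Whitelam and I. Tamblyn, Phys. Rev. Lett. **127**, 018003 (2021).
13. J. A. Millan, D. Ortiz, G. van Anders, and S. C. Glotzer, ACS Nano **8**, 2918 (2014).
14. R. B. Jadrich, B. A. Lindquist, and T. M. Truskett, J. Chem. Phys. **146**, 184103 (2017).
15. N. Kern and D. Frenkel, J. Chem. Phys. **118**, 9882 (2003).
16. R. Holley, Commun. Math. Phys. **23**, 87 (1971).
17. M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
18. B. Jahnel, J. Köppl, Y. Steenbeck, and A. Zass, *Reversible birth-and-death dynamics in continuum: free-energy dissipation and attractor properties*, preprint (2025).

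## S1. Supplementary lemmas

Angles are in degrees throughout.

**Lemma 1.** *Bonds do not cross, and each patch holds at most one bond.*

*Proof.* Let $r_P$ be the radius of disc $P$. Every point of a bond $PQ$ lies within $1.1r_P$ of $P$ or within $1.1r_Q$ of $Q$. Let $X$ be a third disc and $x$ the point of the bond nearest its center. If $x$ is an endpoint then $|Xx|\ge1.5r_X$. Otherwise $Xx\perp PQ$, and if (say) $|Px|\le1.1r_P$ then

$$|Xx|^2\ge(r_X+r_P)^2-1.21\,r_P^2>1.9\,r_X^2,\tag{S1}$$

because $1/2\le r_P/r_X\le2$. So the center of $X$ is farther than $1.1r_X$ from every bond other than its own.

A crossing point of two bonds would violate this bound. So would two bonds through one patch, since the nearer partner would lie within $2.2\sin4^\circ<0.16$ of the other bond. ∎

We shall use the following compactness property. Because discs are hard, any sequence of arrangements has a subsequence that converges in every bounded region. Bonds are defined by closed conditions and survive in the limit. By Lemma 1, a fully bonded disc gains no new bonds in the limit.

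In a saturated state, *corner $i$* of a disc is the sector between its bonds at patches $i$ and $i+1$. Its actual angle is within $2w$ of its design angle $\theta_i$. A bond $i{:}j$ makes two pairs of corners adjacent, one on each side:

$$\text{corner } i-1 \text{ is followed by corner } j,\qquad \text{corner } i \text{ is preceded by corner } j-1.\tag{S2}$$

In each pair the first corner named belongs to the disc that supplies patch $i$.

Following corners in this way traces a *walk* along the boundary of a face. Each corner has one successor and one predecessor, so a walk is either closed or infinite in both directions. At each corner it turns toward the face by 180 minus the actual angle.

**Lemma 2.** *Suppose there are $m$ and $c>0$ such that, along the forward or the backward half of a walk, any $m$ consecutive corners turn by at least $c$ in total. Then the walk is closed and encloses its face. If it has $k$ corners, their design angles satisfy*

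$$\Big|\sum(180-\theta)-360\Big|\le2wk.\tag{S3}$$

*Proof.* Displace the walk slightly into its face. By Lemma 1 this gives a simple polygonal curve with the same turning angles.

Suppose the walk is infinite. Translating along the relevant half and passing to a limit, we may assume that the hypothesis holds along the whole walk. Draw a large circle about a point of the curve, and follow the curve in both directions until it first meets the circle. It does so because a bounded region contains finitely many corners.

This piece of the curve and an arc of the circle form a simple closed curve, whose total turning is $\pm360$. The arc contributes at most 360 in magnitude, and each junction at most 180. The piece therefore turns by at most 1080. But its number of corners, and hence its turning, diverges as the circle grows, which is a contradiction.

The walk is thus closed. Its turning is positive, so it equals $+360$ and the face lies inside. Equation (S3) follows. ∎

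For the next two lemmas let $X,P,Q,Y$ be consecutive discs of a walk, with actual angles $\alpha$ at $P$ and $\beta$ at $Q$. Choose coordinates such that

$$P=(0,0),\quad Q=(b,0),\quad X=(p\cos\alpha,\ p\sin\alpha),\quad Y=(b-q\cos\beta,\ q\sin\beta).\tag{S4}$$

**Lemma 3.** *In the one-species designs, two adjacent corners whose design angles sum to at most 160 belong to a triangular face. The design angles of that face sum to 180 within $6w$.*

*Proof.* Put $\sigma=(\alpha+\beta)/2$ and $\Delta=(\alpha-\beta)/2$. Table I gives $56\le\sigma\le84$ and $|\Delta|\le24$, and we have $b,p,q\in[1,1.1]$. From (S4),

$$|XY|^2=[b\cos\Delta-(p+q)\cos\sigma]^2+[b\sin\Delta+(p-q)\sin\sigma]^2 .$$

The first bracket lies between $-0.32$ and $1.1\cos\Delta-0.209$. Hence

$$|XY|^2\le(1.1\cos\Delta-0.209)^2+(1.1\sin|\Delta|+0.1)^2<0.94,$$

since the middle expression increases with $|\Delta|$. Discs cannot overlap, so $X=Y$.

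The triangle $XPQ$ is too small to contain another center, and no bond crosses it. It is therefore a face. ∎

**Lemma 4.** *In the 4.6.12 design, (a) both neighbors at a 38 corner are of species B, and (b) a 79 corner is never adjacent to a 38 or a 79 corner.*

*Proof.* (a) Neighbors at distances $p$ and $b$ have squared separation at most $p^2+b^2-2pb\cos42^\circ$. This convex function is largest at extreme bond lengths. For neighbors A and B it is below 2.19, whereas the hard cores require 2.25. For two neighbors A it is below 2.49, whereas they require 4.

(b) Let the 79 corner be at $Q$, so that $\beta\in[75,83]$ and $q\in[1,1.65]$.

If the corner at $P$ is 38, then $\alpha\in[34,42]$ and, by (a), $p,b\in[1.5,1.65]$. Equation (S4) gives

$$X\in[1.11,1.37]\times[0.83,1.11],\qquad Y\in[1.07,1.53]\times[0.96,1.64].$$

Thus $|XY|^2\le0.42^2+0.81^2<1$.

If the corner at $P$ is 79, then $b\le1.1$, and $X$ and $Y$ differ by at most 0.86 in their first coordinate. If both are B, their second coordinates differ by at most 0.13, so $|XY|<1$. Otherwise these differ by at most 0.68, so $|XY|<1.5$.

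In every case $X=Y$, giving a triangle of bonds with at least two B vertices. Two bonds of a B disc subtend at least 75, and two bonds of any disc subtend at least 34. The angles of the triangle would sum to at least 184, which is impossible. ∎

## S2. Proof of Theorem 1

We first determine the faces of an arbitrary saturated state. Whenever a walk repeats one of the patterns in the last column of Table I, Lemma 2 closes it and (S3) fixes the number of repeats. The tightest case is a pair of corners with design turning 60. There $j$ repeats require $|60j-360|\le8j$, which gives $j=6$.

*3.3.3.4.4 and 3.3.4.3.4.* Each corner turns by $120\pm4$ or $90\pm4$. A total of 360 requires three of the first kind or four of the second. Every 60 corner thus lies in a triangle and every 90 corner in a quadrilateral.

*3.12.12 and 4.8.8.* By Lemma 3 the adjacent pairs

$$(60,80),\quad(80,80),\quad(60,100),\quad(70,70),\quad(70,90)\tag{S5}$$

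cannot occur, because a triangle containing one would have design angles summing to at least 200. Corner 1 can therefore be adjacent only to corner 2. By (S2), every patch 1 binds a patch 0.

Every corner 0 is then followed by a corner 0, and these close into triangles or quadrilaterals, respectively. So every corner 0 is also preceded by a corner 0, which means that every patch 0 binds a patch 1. Only 2:2 remains for patch 2. Corners 1 and 2 then alternate, and close into 12-gons or 8-gons, respectively.

*3.6.3.6.* By (S5), corner 1 can be adjacent only to corner 3. Hence every patch 1 binds a patch 0, and every patch 2 binds a patch 3. Each corner 0 is followed by a corner 0 and each corner 2 is preceded by a corner 2, so both kinds close into triangles. The two pairings therefore hold in both directions. Corners 1 and 3 alternate and close into hexagons.

*3.4.6.4.* The bonds 1:1, 1:2 and 1:3 would create the pairs $(60,80)$, $(80,80)$ and $(60,100)$, respectively. So patch 1 binds patch 0. As before, corners 0 form triangles and the pairing holds in both directions.

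Every other walk is then a sequence of blocks $(100,80)$ and $(120)$, which turn by $180\pm8$ and $60\pm4$. By Lemma 2 its face is $(100,80)^2$, $120^6$, or the pentagon $(100,80,120,120,120)$.

Relative to the side entering the 100 corner, the other sides of the pentagon have directions $80\pm4$, $180\pm8$, $240\pm8$ and $300\pm4$. Their components perpendicular to that side sum to at most

$$1.1+1.1\sin8^\circ-\sin52^\circ-\sin56^\circ<0 .$$

The pentagon therefore cannot close. Corners 1 and 3 lie in quadrilaterals, and corner 2 lies in a hexagon.

*3.3.3.3.6.* Here $6w=2.4$, so a triangular face has angles $\{60,60,60\}$ or $\{57,57,66\}$. By Lemma 3, any two adjacent corners, neither of which is 120, lie in such a triangle.

The bonds 3:0 and 3:1 would place 60 next to 57. The bond 3:3 would place 60 next to 66, and 3:4 would place 66 next to 66. Hence patch 3 binds patch 2. Corners 2 then form triangles, and the pairing holds in both directions.

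Every corner 1 is now followed by a corner 3, and every corner 3 is preceded by a corner 1. Such a pair lies in a triangle whose third corner is 57. This third corner is followed by a corner 1, so it is not itself a corner 1 and must be a corner 0. Thus every patch 4 binds a patch 0, and every patch 1 binds a patch 1.

It follows that every corner 0 is followed by a corner 1, and so lies in one of these triangles. Hence every patch 0 binds a patch 4, and corners 4 close into hexagons.

*4.6.12.* Patch 1′ lies between two 79 corners. The only patch flanked by neither 38 nor 79 is patch 0, so by Lemma 4 every patch 1′ binds a patch 0. Lemma 4 also shows that a 38 corner can be adjacent only to a 202 corner. Hence every patch 1 binds a patch 0′, and every patch 2 binds a patch 2′.

Corners 0 and 0′ now follow each other and close into quadrilaterals. So every patch 0 binds a patch 1′, and every patch 0′ binds a patch 1. Corners 1 and 2′ then follow each other and close into hexagons, so every patch 2′ binds a patch 2. Finally, corners 2 and 1′ alternate and close into 12-gons.

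*Uniqueness.* Take a connected component of a saturated state. All its walks enclose their faces, so these faces are bounded and fill the plane. We have shown that the faces around each disc have the sizes and cyclic order of the target.

Replace each face by a regular polygon of unit side, keeping the gluing. The angles at each vertex sum to 360. The resulting surface is complete, flat and simply connected, and so is the Euclidean plane. An edge-to-edge tiling of the plane by regular polygons with a single vertex type is determined by that type up to similarity [1]. The component is therefore equivalent to the target.

A second component would also be infinite, and could not fit inside a bounded face of the first. So there is only one.

*Existence.* Label the regular tiling with the pairings of Table I, taking the appropriate mirror form of 3.3.3.3.6. Replace each tile by the polygon with the angles listed in the table. Give all sides length $d=1.005$, with two exceptions. For 4.6.12 take $d=1.6$. For the 1:1 bonds of 3.3.3.3.6 take length $d\sin66^\circ/\sin57^\circ<1.095$.

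These polygons exist and are simple. A face $(\theta,\theta')^j$ with $\theta<\theta'$ is a regular $j$-gon of side $2d\sin(\theta/2)$ with an isosceles triangle erected outward on each side; for $j=2$ it is a rhombus. Side lengths match, and angles sum to 360 at each vertex. The polygons therefore glue into a periodic tiling of the plane. Place a disc at each vertex, with its patch bisectors along the edges.

The shortest diagonal of a face $(\theta,\theta')^j$ has length $2d\sin(\theta/2)$. This exceeds 1.15 in the one-species designs. For 4.6.12 it exceeds 2.03 in the rhombus and the 12-gon. In the hexagon it joins two B discs and exceeds 1.04, while the other diagonals exceed 2.4. The remaining faces are triangles or regular polygons. So discs that share a face do not overlap.

By the distance bound in the proof of Lemma 1, each disc then misses those sides of its faces that do not end on it, and so lies within the union of its own faces. Discs that share no face therefore do not overlap either, and the state is saturated. ∎

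Two properties of this ideal state are used elsewhere. First, all its constraints hold strictly. Each disc can therefore be moved and rotated independently, within a small set of phase-space volume $v>0$, without causing overlap or changing any bond.

Second, in the six irregular designs the orientation-preserving symmetries of the labeled tiling form a group p3, p4 or p6. This group acts on the ideal state, transitively on each species. Such a group is rigid up to similarity, so the regular tiling can be scaled and placed to make the two actions coincide. Each of its vertices then has a position, in the frame of the corresponding disc, that depends only on the species. These are the markers mentioned in the main text.

## S3. Proof of Theorem 2

We show that a large block in equilibrium is mostly ordered, whatever surrounds it, and then that the dynamics brings typical blocks close to equilibrium. The second step uses the entropy method of Refs. [16,17]; see Ref. [18] for its use with continuum insertion and deletion.

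*Local order.* For each $n$ there is an $R\ge3$ with the following property: a point $y$ is $n$-ordered if all discs within $R$ of $y$ are fully bonded and some disc center lies within 11 of $y$.

To see this, suppose there were counterexamples with $R\to\infty$, and pass to a limit. The limit is saturated, so Theorem 1 applies to it. All its discs are $n$-perfect. Its faces have perimeter below 20, so some center is closer than 10 to $y$. By the compactness property the same holds near $y$ for late members of the sequence, which is a contradiction.

Call a square of side $m$ *clean* if every disc in it farther than 3 from its edges is fully bonded. Bonds have length at most 2.2, so this depends only on discs centered in the square. The *core* of the square is the set of its points farther than $2R$ from its edges. A square is *good* if it is clean and has a disc center in its core, and *bad* otherwise.

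The whole core of a good square is $n$-ordered. This follows by starting at the disc in the core and applying the property above in steps of length at most 1. At most a fraction $8R/m$ of a good square is therefore not $n$-ordered.

*Equilibrium of a block.* Let $d\omega=\sum_N(N!)^{-1}dx_1\cdots dx_N$, where $dx$ is area measure times the uniform distribution of orientation and species. An arrangement with $U$ unbonded patches has $(KN-U)/2$ bonds. The equilibrium distribution on non-overlapping arrangements is thus

$$\pi(d\omega)=Z^{-1}\lambda^Ne^{-\epsilon U/2}\,d\omega,\qquad Z\le e^{\lambda L^2}.\tag{S6}$$

Let $Y_m$ be the integral of $\lambda^N$ over clean, non-overlapping arrangements in a square of side $m$. Define

$$\psi=\limsup_{m\to\infty}m^{-2}\ln Y_m\le\lambda .$$

Neither quantity depends on $\epsilon$. Small displacements of the ideal state, whose density we call $\rho$, give $Y_m\ge(\lambda v)^{\rho m^2-O(m)}$. Hence $\psi>0$ for $\lambda>\lambda_0\equiv1/v$.

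Put $\eta=\psi\delta/36$, and choose $m$ so large that

$$Y_m\le e^{(\psi+\eta)m^2},\qquad 8\lambda Rm\le\tfrac12\psi m^2,\qquad \ln3\le\eta m^2,\qquad 8R/m\le\delta/3.\tag{S7}$$

Fix any $\epsilon\ge2\lambda m^2$.

For a large number $s$, let $\ell$ be the least multiple of $m$ with $\ell\ge s+6$, and take $L\ge L_0\equiv\ell+6$. Divide a square block $\Lambda$ of side $\ell$ into cells of side $m$, and let $g$ be the fraction of cells that are bad. Write $\langle\cdot\rangle$ for the average under $\pi$ with the discs outside $\Lambda$ held fixed. Hard cores limit the number of patches on discs within distance 6 of the boundary of $\Lambda$, or of a square of side $s$, to $C\ell$, with $C$ an absolute constant.

To bound the partition function of the block from below, keep only clean arrangements confined to its central square of side $s$. These do not interact with the outside and have at most $C\ell$ unbonded patches. They contribute at least $Y_se^{-C\epsilon\ell}$.

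For an upper bound, drop the hard-core constraints between cells, and allow a factor $e^{C\epsilon\ell}$ for bonds to the outside. The good arrangements of a cell have total weight at most $Y_m$. Those with an empty core have weight at most $e^{8\lambda Rm}$. Those that are not clean contain an unbonded patch, and have weight at most $e^{\lambda m^2-\epsilon/2}\le1$. Therefore

$$\big\langle e^{\psi\ell^2g/2}\big\rangle\le\frac{e^{2C\epsilon\ell}}{Y_s}\Big[Y_m+e^{\psi m^2/2}\big(e^{8\lambda Rm}+1\big)\Big]^{\ell^2/m^2}.$$

By (S7) the square bracket is at most $e^{(\psi+2\eta)m^2}$. By the definition of $\psi$ we can choose $s$ so large that the prefactor is at most $e^{-(\psi-\eta)\ell^2}$. The right-hand side is then at most $e^{3\eta\ell^2}$, and Jensen's inequality gives

$$\langle g\rangle\le6\eta/\psi=\delta/6\tag{S8}$$

for every arrangement outside the block.

*Approach to equilibrium.* Let $f_t$ be the density of the state at time $t$ with respect to $\pi$, and let $H(t)=\int f_t\ln f_t\,d\pi\ge0$. The empty state has equilibrium probability $1/Z$, so $H(0)=\ln Z\le\lambda L^2$.

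Let $a(x,\omega)$ be the probability of accepting the insertion of $x$ into $\omega$. The Dirichlet form of insertions and deletions is

$$\mathcal D(h)=\int\pi(d\omega)\int dx\ a(x,\omega)\,[h(\omega\cup x)-h(\omega)]^2 .$$

Detailed balance and the inequality $(u-u')(\ln u-\ln u')\ge4(\sqrt u-\sqrt{u'})^2$ give $dH/dt\le-4\mathcal D(\sqrt{f_t})$. Any additional moves contribute a further nonpositive term.

Let $h^2$ be the time average of the density over $[0,t]$, with $h\ge0$. The map $f\mapsto\mathcal D(\sqrt f)$ is convex, so

$$\mathcal D(h)\le\frac{\lambda L^2}{4t}.\tag{S9}$$

Now allow only insertions and deletions inside $\Lambda$, and let $\mathcal D_\Lambda$ be the corresponding part of $\mathcal D$. The block holds a bounded number of discs. Each leaves at a rate of at least $\min(1,e^{-\mu-K\epsilon})$, and discs arrive at a total rate of at most $\ell^2$.

From any initial state, the block is therefore empty after unit time with probability at least some $\gamma>0$. This $\gamma$ depends on neither $L$ nor the discs outside. By Doeblin's criterion the reversible block dynamics has spectral gap at least $\gamma$, so

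$$\int(h-\langle h\rangle)^2\,d\pi\le\gamma^{-1}\mathcal D_\Lambda(h).$$

We have $0\le g\le1$, $h^2\le2\langle h\rangle^2+2(h-\langle h\rangle)^2$, and $\int\langle h\rangle^2d\pi\le1$. Together with (S8) these give

$$\int g\,h^2\,d\pi\le\frac\delta3+\frac2\gamma\,\mathcal D_\Lambda(h).$$

The fraction of $\Lambda$ that is not $n$-ordered is at most $g+8R/m$. We average over all positions of $\Lambda$ on the substrate, which replaces $\mathcal D_\Lambda$ by $(\ell^2/L^2)\mathcal D$. Using (S7) and (S9) we obtain

$$1-\frac1t\int_0^t\mathbb E\,\phi_n(t')\,dt'\ \le\ \frac{2\delta}3+\frac{\lambda\ell^2}{2\gamma t}.$$

The theorem follows with $T=3\lambda\ell^2/(2\gamma\delta)$, which is independent of $L$. ∎
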